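\documentclass[10pt,a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{float}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}

\newcommand{\bb}{\mathbb}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[A uniform proof of discrete branching laws]
{A uniform proof of the discrete branching laws for minimal holomorphic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the branching laws of M\"ollers and Oshima for minimal holomorphic representations and symmetric pairs of holomorphic type. All of them are instances of one formula, which follows from a comparison of two Casimir operators on a finite-dimensional space. For non-holomorphic pairs we show, also without classification, that a discretely decomposable restriction is irreducible.
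\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\fr{g}=\fr{k}+\fr{p}$ be a Cartan decomposition of a simple Lie algebra of Hermitian type and of real rank at least two. Let $K$ be the simply connected group with Lie algebra $\fr{k}$. The center of $\fr{k}$ is spanned by an element $z$ such that $\fr{p}_{\bb{C}}=\fr{p}_++\fr{p}_-$ with $\ad(z)=\pm\sqrt{-1}$ on $\fr{p}_\pm$. Fix a Cartan subalgebra $\fr{t}\subset\fr{k}$ and positive roots for $\fr{k}$. We write $F^{\fr{k}}(\xi)$ for the finite-dimensional irreducible $\fr{k}$-module of highest weight $\xi$, and $L^{\fr{g}}(\xi)$ for the irreducible $\fr{g}$-module generated by a copy of $F^{\fr{k}}(\xi)$ on which $\fr{p}_-$ vanishes. The same notation applies to reductive subalgebras containing $z$.

\begin{de}
Let $\zeta\in\sqrt{-1}\fr{t}^*$ vanish on $\fr{t}\cap[\fr{k},\fr{k}]$ and be positive on $-\sqrt{-1}z$. Let $c$ be the least positive number for which $L^{\fr{g}}(c\zeta)$ is unitarizable. The module $X:=L^{\fr{g}}(c\zeta)$ is the {\it minimal holomorphic representation}.
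\end{de}

Besides unitarity we need one property of $X$, its classical $K$-type formula (Wallach \cite[II, proof of Theorem 5.10]{Wal79}; see also \cite{FK}). If $\beta$ is the highest weight of $\fr{p}_+$, then
\begin{equation}\label{eq:Ktype}
X|_{\fr{k}}\simeq\bigoplus_{k=0}^\infty F^{\fr{k}}(c\zeta+k\beta).
\end{equation}

\begin{de}
Let $\sigma$ be an involution of $\fr{g}$ preserving $\fr{k}$ and $\fr{p}$, and indicate its eigenspaces by superscripts $\pm\sigma$. The pair $(\fr{g},\fr{g}^\sigma)$ is of {\it holomorphic type} if $\sigma z=z$, and {\it non-holomorphic} if $\sigma z=-z$.
\end{de}

For pairs of holomorphic type and large $x$, the restriction of $L^{\fr{g}}(x\zeta)$ was determined by Kobayashi \cite[Theorem 8.3]{Kob07}. Its summands correspond to the $\fr{k}^\sigma$-types of $S(\fr{p}_+^{-\sigma})$. For $x=c$ the problem is to decide which of them survive. M\"ollers--Oshima \cite[Theorem 3.1]{MO} solved it with a list of twenty-nine formulas. Depending on the pair, their proof uses seesaw dual pairs, or derived functor modules together with the Blattner formula and branching laws from $\fr{k}$ to $\fr{k}^\sigma$, or the Fock model of \cite{Moe13}. Later Nakahama \cite{Nak} studied the restriction for general $x$ by computing, in several Jordan-theoretic cases, the norms and poles of weighted Bergman inner products on these $\fr{k}^\sigma$-types.

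The purpose of this article is to obtain the whole list of \cite{MO} from one elementary argument.

\subsection{Holomorphic symmetric pairs}
Let $\lambda$ be the restriction of $c\zeta$ to a Cartan subalgebra of $\fr{k}^\sigma$. Theorem~\ref{thm:main} says that $X|_{\fr{g}^\sigma}$ consists of $L^{\fr{g}^\sigma}(\lambda)$ and, for each highest weight $\eta$ of $\fr{p}_+^{-\sigma}$,
\begin{itemize}
\item the modules $L^{\fr{g}^\sigma}(\lambda+k\eta)$, $k\geq1$, if $|\eta|=|\beta|$;
\item the single module $L^{\fr{g}^\sigma}(\lambda+\eta)$ if $|\eta|<|\beta|$.
\end{itemize}
The proof is in Sections~\ref{sec:Cartan}, \ref{subsec:lowest} and \ref{subsec:compare}. It needs no model of $X$, no branching law from $\fr{k}$ to $\fr{k}^\sigma$, and no decomposition of $S(\fr{p}_+^{-\sigma})$. The classification of the pairs is used only afterwards, to write out $\lambda$ and $\eta$.

Two ingredients are known, and we include their short proofs. The reduction to a problem about $\fr{k}^\sigma$ (Lemma~\ref{lem:lowest}) is standard; compare \cite{JV} and \cite[Section 8]{Kob07}. The description of a Cartan power as a top Casimir eigenspace (Lemma~\ref{lem:Casimir}) is Kostant's argument for the quadrics defining a highest weight orbit; see Lichtenstein \cite{Lic}. The step we have not found in the literature is Proposition~\ref{prop:key}, where this description is applied to $\fr{k}$ and $\fr{k}^\sigma$ simultaneously.

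\subsection{Non-holomorphic pairs}
For the four non-holomorphic families with discretely decomposable restriction, irreducibility is checked family by family in \cite[Theorem 6.1]{MO}. Two of these cases go back to \cite{BZ,Sep}. Section~\ref{sec:nonhol} contains a uniform proof. We do not revisit the other topics of \cite{MO}, namely the identification of these restrictions with known modules and the results on associated varieties.

\section{Preliminaries}\label{sec:pre}

Let $B$ be the Killing form of $\fr{g}$. We use the inner product $-B$ on both $\fr{k}$ and $\fr{k}^\sigma$, and the induced inner products on weights. We take $\fr{t}$ to be $\sigma$-stable and such that $\fr{t}^\sigma$ is a Cartan subalgebra of $\fr{k}^\sigma$. Restriction of weights from $\fr{t}$ to $\fr{t}^\sigma$ is then an orthogonal projection.

Put $V:=\fr{p}_+$. This is an abelian subalgebra, and an irreducible unitary $\fr{k}$-module for $\langle x,y\rangle=B(x,\bar y)$. Let $v_0$ span the one-dimensional $K$-type $F^{\fr{k}}(c\zeta)$ of $X$. Set $X_{-1}:=0$, $X_0:=\bb{C}v_0$ and $X_k:=VX_{k-1}$ for $k\geq1$. The $X_k$ with $k\geq0$ are the eigenspaces of $z$. Hence they are mutually orthogonal, and $X_k\simeq F^{\fr{k}}(c\zeta+k\beta)$ by \eqref{eq:Ktype}.

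The following standard data are needed only for the tables.

\begin{set}\label{set:classical}
For classical $\fr{g}$ we use the usual coordinates $\epsilon_i$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\fr{g}&\fr{su}(m,n)&\fr{so}(2,N)&\fr{so}^*(2n)&\fr{sp}(n,\bb{R})\\ \hline
V&\bb{C}^m\otimes(\bb{C}^n)^*&\bb{C}_{\epsilon_0}\otimes\bb{C}^N&\Lambda^2\bb{C}^n&S^2\bb{C}^n\\
c\zeta&\epsilon_1+\dots+\epsilon_m&\frac{N-2}{2}\epsilon_0&\epsilon_1+\dots+\epsilon_n&\frac12(\epsilon_1+\dots+\epsilon_n)
\end{array}
\]
\end{set}

\begin{set}\label{set:exceptional}
For $\fr{g}=\fr{e}_{6(-14)}$ or $\fr{e}_{7(-25)}$, of rank $r=6$ or $7$, the simple roots $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_r$ form a chain and $\alpha_2$ is joined to $\alpha_4$. We write $\omega_i$ for the fundamental weights and abbreviate a root $\sum a_i\alpha_i$ to $a_1\cdots a_r$. The roots of $V$ are those with $a_r=1$, and $\dim V=16$ or $27$. In the basis $\alpha_i$,
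\[
c\zeta=3\omega_6=(2,3,4,6,5,4)\qquad\text{or}\qquad c\zeta=4\omega_7=(4,6,8,12,10,8,6).
\]
\end{set}

\section{Branching laws for holomorphic symmetric pairs}\label{sec:branchhol}

Suppose that $\sigma z=z$. Then $V$ is the orthogonal sum of the $\fr{k}^\sigma$-modules $V^\sigma$ and $W:=V^{-\sigma}$. Fix positive roots for $\fr{k}^\sigma$ and an orthogonal decomposition $W=W_1\oplus\dots\oplus W_s$ with $W_i\simeq F^{\fr{k}^\sigma}(\eta_i)$. We call $\eta_i$ {\it long} if $|\eta_i|=|\beta|$ and {\it short} otherwise. Put $\lambda:=c\zeta|_{\fr{t}^\sigma}$.

\begin{thm}\label{thm:main}
For every symmetric pair $(\fr{g},\fr{g}^\sigma)$ of holomorphic type,
\begin{equation}\label{eq:main}
L^{\fr{g}}(c\zeta)|_{\fr{g}^\sigma}\simeq L^{\fr{g}^\sigma}(\lambda)
\oplus\bigoplus_{\eta_i\ \mathrm{short}}L^{\fr{g}^\sigma}(\lambda+\eta_i)
\oplus\bigoplus_{\eta_i\ \mathrm{long}}\ \bigoplus_{k=1}^\infty L^{\fr{g}^\sigma}(\lambda+k\eta_i).
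\end{equation}
For $\fr{g}^\sigma\neq\fr{k}$ the weights $\lambda$ and $\eta_i$ are those of Tables~\ref{table:classical} and~\ref{table:exceptional}, where each $\eta_i$ is long unless marked otherwise.
\end{thm}

The pairs are taken from Berger's classification (see e.g.\ \cite[Table 1]{Kit}). As in \cite{MO}, $\mu_i$ and $\nu_i$ are the fundamental weights of the first and second non-abelian factor of $\fr{g}^\sigma$. If $\fr{g}^\sigma$ has a center $\sqrt{-1}\bb{R}h$, then $\chi$ is the weight with $\chi(h)=1$ which vanishes on the other factors. The simple roots and the element $h$ are specified in Sections~\ref{subsec:classical} and~\ref{subsec:exceptional}. For an orthogonal factor, $\mu_1$ or $\nu_1$ always means the highest weight of the vector representation, also in dimensions $3$ and $4$. For $\fr{su}(1)$ we put $\nu_1=0$.

\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
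\setlength{\arraycolsep}{4pt}
$\begin{array}{rllll}
\hline
&\fr{g}&\fr{g}^\sigma&\lambda&\eta_i\\ \hline
1&\fr{su}(m,n)&\fr{su}(p,q)\oplus\fr{su}(m-p,n-q)\oplus\fr{u}(1)&\mu_p+\nu_{m-p}+\frac{np-mq}{m+n}\chi&\mu_{p+q-1}+\nu_1-\chi,\\
&&\quad(p,q,m-p,n-q\geq1)&&\mu_1+\nu_{m+n-p-q-1}+\chi\\
2&&\fr{su}(p,n)\oplus\fr{su}(m-p)\oplus\fr{u}(1)&\mu_p+\frac{n(p-m)}{m+n}\chi&\mu_{p+n-1}+\nu_1-\chi\\ \hline
3&\fr{su}(n,n)&\fr{so}^*(2n)&2\mu_n&2\mu_1\\
4&&\fr{sp}(n,\bb{R})&\mu_n&\mu_2\ \text{(short)}\\ \hline
5&\fr{so}(2,2n)&\fr{su}(1,n)\oplus\fr{u}(1)&(n-1)\mu_1+\frac{n-1}{2}\chi&\mu_2+\chi\\ \hline
6&\fr{so}(2,N)&\fr{so}(2,M)\oplus\fr{so}(N-M),\ M\leq N-3&\frac{N-2}{2}\mu_1&\mu_1+\nu_1\\
7&&\fr{so}(2,N-2)\oplus\fr{so}(2)&\frac{N-2}{2}\mu_1&\mu_1+\chi,\ \ \mu_1-\chi\\
8&&\fr{so}(2,N-1)&\frac{N-2}{2}\mu_1&\mu_1\ \text{(short)}\\ \hline
9&\fr{so}^*(2n)&\fr{su}(m,n-m)\oplus\fr{u}(1)&2\mu_m+(m-\frac n2)\chi&\mu_2+\chi\ \text{ if }m\geq2,\\
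&&&&\mu_{n-2}-\chi\ \text{ if }m\leq n-2\\
10&&\fr{so}^*(2m)\oplus\fr{so}^*(2n-2m)&2\mu_m+2\nu_{n-m}&\mu_1+\nu_1\\
&&\quad(2\leq m\leq n-2)&&\\
11&&\fr{so}^*(2n-2)\oplus\fr{so}^*(2)&2\mu_{n-1}+\chi&\mu_1+\chi\\ \hline
12&\fr{sp}(n,\bb{R})&\fr{su}(m,n-m)\oplus\fr{u}(1)&\mu_m+(\frac m2-\frac n4)\chi&2\mu_1+\chi,\ \ 2\mu_{n-1}-\chi\\
13&&\fr{sp}(m,\bb{R})\oplus\fr{sp}(n-m,\bb{R})&\frac12\mu_m+\frac12\nu_{n-m}&\mu_1+\nu_1\ \text{(short)}\\ \hline
\end{array}$
\smallskip
\caption{Classical pairs}\label{table:classical}
\end{table}

\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
$\begin{array}{rllll}
\hline
&\fr{g}&\fr{g}^\sigma&\lambda&\eta_i\\ \hline
14&\fr{e}_{6(-14)}&\fr{so}(2,8)\oplus\fr{so}(2)&3\mu_1+2\chi&\mu_5+\chi\\
15&&\fr{su}(4,2)\oplus\fr{su}(2)&3\mu_4&\mu_3+\nu_1\\
16&&\fr{so}^*(10)\oplus\fr{so}(2)&3\mu_5-\chi&\mu_5+\chi,\ \ \mu_4-\chi\\
17&&\fr{su}(5,1)\oplus\fr{sp}(1,\bb{R})&3\mu_5+3\nu_1&\mu_3+\nu_1\\ \hline
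18&\fr{e}_{7(-25)}&\fr{e}_{6(-14)}\oplus\fr{so}(2)&4\mu_6-2\chi&\mu_6+\chi,\ \ \mu_1-\chi\\
19&&\fr{so}(2,10)\oplus\fr{sp}(1,\bb{R})&4\mu_1+4\nu_1&\mu_5+\nu_1\\
20&&\fr{su}(6,2)&4\mu_6&\mu_4\\
21&&\fr{so}^*(12)\oplus\fr{su}(2)&4\mu_6&\mu_5+\nu_1\\ \hline
\end{array}$
\smallskip
\caption{Exceptional pairs}\label{table:exceptional}
\end{table}

Each module $L^{\fr{g}^\sigma}(\xi)$ is an outer tensor product over the factors of $\fr{g}^\sigma$, with $L=F$ on a compact factor. For instance, row 21 reads
\[
L^{\fr{e}_{7(-25)}}(4\omega_7)|_{\fr{g}^\sigma}\simeq\bigoplus_{k=0}^\infty L^{\fr{so}^*(12)}(k\mu_5+4\mu_6)\boxtimes F^{\fr{su}(2)}(k\nu_1).
\]

\begin{rem}
In \cite{MO} the character $a\chi$ is written $\bb{C}_a$. Rows 1--5 are the formulas (3.1)--(3.5) there, rows 6--8 are (3.6)--(3.13), rows 9--11 are (3.14)--(3.19), and rows 12--21 are (3.20)--(3.29). The convention on $\mu_1,\nu_1$ in low rank is needed in those formulas as well. Two of the roots printed in the arXiv version of \cite{MO} are not roots of $\fr{g}^\sigma$: we read $\beta_{n-1}=\alpha_n$ in its Section 3.7 for $m=n-1$, and $\beta_m=\epsilon_{m-1}+\epsilon_m$ in its Section 3.8.
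\end{rem}

\section{Cartan powers}\label{sec:Cartan}

Let $\fr{l}$ be a compact Lie algebra with an invariant inner product and an orthonormal basis $\{Y_a\}$. If $U$ is an irreducible unitary $\fr{l}$-module of highest weight $\eta$, then $F^{\fr{l}}(k\eta)$ occurs exactly once in $U^{\otimes k}$. This submodule is the {\it Cartan power} $U^{(k)}$. For any finite-dimensional unitary $\fr{l}$-module $U$ we define a self-adjoint operator on $U^{\otimes k}$ by
\[
\Omega_{\fr{l}}:=-\sum_a\sum_{i\neq j}Y_a^{(i)}Y_a^{(j)},
\]
where $Y^{(i)}$ is the action of $Y$ on the $i$-th factor.

\begin{lem}\label{lem:Casimir}
Let $U=U_1\oplus\dots\oplus U_s$ be an orthogonal sum of irreducible unitary $\fr{l}$-modules with highest weights $\eta_1,\dots,\eta_s$, and let $R>0$. Assume that $|\eta_i|\leq R$ for all $i$, and that the $\eta_i$ of length $R$ are pairwise distinct. Then for $k\geq2$ and $u\in U^{\otimes k}$,
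\[
\langle\Omega_{\fr{l}}u,u\rangle=k(k-1)R^2\|u\|^2
\quad\Longleftrightarrow\quad
u\in\bigoplus_{|\eta_i|=R}U_i^{(k)}.
\]
\end{lem}

\begin{proof}
The Casimir element $C=-\sum_aY_a^2$ acts on $F^{\fr{l}}(\xi)$ by $(\xi,\xi+2\rho)$, where $2\rho$ is the sum of the positive roots of $\fr{l}$. Moreover $\Omega_{\fr{l}}=C-\sum_iC^{(i)}$. Consider a summand $U_{n_1}\otimes\dots\otimes U_{n_k}$ of $U^{\otimes k}$ and put $\eta:=\eta_{n_1}+\dots+\eta_{n_k}$. On a constituent of highest weight $\xi$ in this summand, $\Omega_{\fr{l}}$ is the scalar
\[
(\xi,\xi+2\rho)-\sum_i(\eta_{n_i},\eta_{n_i}+2\rho)
=\sum_{i\neq j}(\eta_{n_i},\eta_{n_j})-(\eta-\xi,\eta+\xi+2\rho).
\]
By the Cauchy--Schwarz inequality and our assumptions, the sum over $i\neq j$ is at most $k(k-1)R^2$, with equality exactly when $n_1=\dots=n_k$ and $|\eta_{n_1}|=R$. Since $\eta-\xi$ is a sum of positive roots and $\eta+\xi+2\rho$ is strictly dominant, their inner product is non-negative, and zero only for $\xi=\eta$. Thus $k(k-1)R^2-\Omega_{\fr{l}}$ is positive semidefinite with kernel $\bigoplus_{|\eta_i|=R}U_i^{(k)}$.
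\end{proof}

\section{Proofs for holomorphic symmetric pairs}\label{sec:proofhol}

We prove \eqref{eq:main} in the first two subsections and read off the tables in the last two.

\subsection{Lowest weight vectors}\label{subsec:lowest}
Let $H_k$ be the orthogonal complement of $V^\sigma X_{k-1}$ in $X_k$, and put $H:=\bigoplus_kH_k$. The adjoint of $x\in V^\sigma$ on $X$ is $-\bar x\in\fr{p}_-^\sigma$. Hence $H$ is the space of all vectors annihilated by $\fr{p}_-^\sigma$.

\begin{lem}\label{lem:lowest}
If $H\simeq\bigoplus_jF^{\fr{k}^\sigma}(\xi_j)$, then $X|_{\fr{g}^\sigma}\simeq\bigoplus_jL^{\fr{g}^\sigma}(\xi_j)$.
\end{lem}

\begin{proof}
Decompose the spaces $H_k$ into mutually orthogonal submodules $E_j\simeq F^{\fr{k}^\sigma}(\xi_j)$, and let $M_j$ be the $\fr{g}^\sigma$-module generated by $E_j$. Since $X_k=H_k+V^\sigma X_{k-1}$, induction on $k$ shows that the $M_j$ span $X$.

The Poincar\'e--Birkhoff--Witt theorem gives $M_j=E_j+V^\sigma M_j$. As $H\perp V^\sigma X$, it follows that $M_j\cap H=E_j$ and that $E_i\perp M_j$ for $i\neq j$. By unitarity, $M_i\perp M_j$. Finally, a non-zero submodule of $M_j$ is graded because $z\in\fr{g}^\sigma$, and its part of lowest degree lies in $M_j\cap H=E_j$. So it contains $E_j$, and $M_j$ is irreducible.
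\end{proof}

The map
\begin{equation}\label{eq:mult}
m_k:V^{\otimes k}\to X_k,\qquad x_1\otimes\dots\otimes x_k\mapsto x_1\cdots x_kv_0,
\end{equation}
is surjective, and it is $\fr{k}$-equivariant once $V^{\otimes k}$ is twisted by the character $c\zeta$. Since $X_k\simeq F^{\fr{k}}(c\zeta+k\beta)$, the adjoint $m_k^*$ maps $X_k$ bijectively onto $V^{(k)}$.

The orthogonal complement of $W^{\otimes k}$ is spanned by the pure tensors with at least one factor in $V^\sigma$. As $V$ is abelian, $m_k$ maps this complement onto $V^\sigma X_{k-1}$. Therefore $v\in X_k$ lies in $H_k$ if and only if $m_k^*v\in W^{\otimes k}$. We obtain an isomorphism of $\fr{k}^\sigma$-modules
\begin{equation}\label{eq:Hk}
H_k\simeq\bigl(V^{(k)}\cap W^{\otimes k}\bigr)\otimes\bb{C}_\lambda.
\end{equation}

\subsection{Comparison of Casimir operators}\label{subsec:compare}
Below, $V^{(k)}$ is a Cartan power for $\fr{k}$, and $W_i^{(k)}$ is one for $\fr{k}^\sigma$.

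\begin{prop}\label{prop:key}
For $k\geq2$ we have $V^{(k)}\cap W^{\otimes k}=\bigoplus_{\eta_i\ \mathrm{long}}W_i^{(k)}$.
\end{prop}

\begin{proof}
Each $\eta_i$ is the restriction of a root $\alpha$ of $V$, so $|\eta_i|\leq|\alpha|\leq|\beta|$. If $\eta_i$ is long, then $\alpha$ vanishes on $\fr{t}^{-\sigma}$ and is therefore determined by $\eta_i$. A long $\eta_i$ thus has multiplicity one in $V$, and the long $\eta_i$ are pairwise distinct. Hence Lemma~\ref{lem:Casimir} applies to both $(\fr{k},V)$ and $(\fr{k}^\sigma,W)$, with the same constant $R=|\beta|$.

Let $u\in W^{\otimes k}$. An element $Y\in\fr{k}^{-\sigma}$ maps $W$ into $V^\sigma$, so $Y^{(i)}Y^{(j)}u\perp W^{\otimes k}$ for $i\neq j$. Using an orthonormal basis adapted to $\fr{k}=\fr{k}^\sigma\oplus\fr{k}^{-\sigma}$, we get
\[
\langle\Omega_{\fr{k}}u,u\rangle=\langle\Omega_{\fr{k}^\sigma}u,u\rangle.
\]
The left side equals $k(k-1)|\beta|^2\|u\|^2$ if and only if $u\in V^{(k)}$. The right side has this value if and only if $u\in\bigoplus_{\eta_i\ \mathrm{long}}W_i^{(k)}$.
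\end{proof}

\begin{proof}[Proof of formula \eqref{eq:main}]
By \eqref{eq:Hk} and Proposition~\ref{prop:key},
\[
H_0\simeq F^{\fr{k}^\sigma}(\lambda),\qquad
H_1\simeq\bigoplus_{i=1}^sF^{\fr{k}^\sigma}(\lambda+\eta_i),\qquad
H_k\simeq\bigoplus_{\eta_i\ \mathrm{long}}F^{\fr{k}^\sigma}(\lambda+k\eta_i)\quad(k\geq2).
\]
Now apply Lemma~\ref{lem:lowest}.
\end{proof}

\subsection{The classical pairs}\label{subsec:classical}
We describe each factor of $\fr{g}^\sigma$ by its ordered standard coordinates $(\delta_1,\dots,\delta_r)$. Its simple roots are the $\delta_j-\delta_{j+1}$, followed by $\delta_r$, $2\delta_r$ or $\delta_{r-1}+\delta_r$ in type $B$, $C$ or $D$. On the first factor we then have
\begin{itemize}
\item $\mu_j=\delta_1+\dots+\delta_j$ in types $A$ and $C$, and also $\mu_j=-(\delta_{j+1}+\dots+\delta_r)$ in type $A$;
\item $\mu_1=\delta_1$ in types $B$ and $D$, and $2\mu_r=\delta_1+\dots+\delta_r$ in type $D$.
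\end{itemize}
The same holds for $\nu_j$ on the second factor, and the coefficient of $\chi$ in a weight is its value at $h$. These rules turn $c\zeta$ from Setting~\ref{set:classical}, and the highest weights of $W$ found below, into the entries of Table~\ref{table:classical}. Summands of $W$ which are zero are to be omitted.

\subsubsection*{Rows 1, 2}
The coordinates are $(\epsilon_1,\dots,\epsilon_p,\epsilon_{m+n-q+1},\dots,\epsilon_{m+n})$ and $(\epsilon_{p+1},\dots,\epsilon_{m+n-q})$. At $h$ they take the values $1-\frac{p+q}{m+n}$ and $-\frac{p+q}{m+n}$ respectively, so $\lambda(h)=\frac{np-mq}{m+n}$. The space $W$ consists of the matrix blocks $\bb{C}^{m-p}\otimes(\bb{C}^q)^*$ and $\bb{C}^p\otimes(\bb{C}^{n-q})^*$. Their highest weights $\epsilon_{p+1}-\epsilon_{m+n}$ and $\epsilon_1-\epsilon_{m+n-q}$ are long. This description holds for all $0\leq p\leq m$ and $0\leq q\leq n$, and row 2 is the case $q=n$.

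\subsubsection*{Rows 3, 4}
Here $\sigma\epsilon_i=-\epsilon_{2n+1-i}$ and $\delta_i=\epsilon_i|_{\fr{t}^\sigma}$ for $i\leq n$. Under $\fr{k}^\sigma=\fr{u}(n)$ we have $V=S^2\bb{C}^n\oplus\Lambda^2\bb{C}^n$. In row 3, $W=S^2\bb{C}^n$. Its highest weight $2\delta_1$ is the restriction of the $\sigma$-fixed root $\beta$, so it is long. In row 4, $W=\Lambda^2\bb{C}^n$ has the short highest weight $\delta_1+\delta_2$.

\subsubsection*{Row 5}
The coordinates are $(\epsilon_0,\dots,\epsilon_n)$, all equal to $\frac12$ at $h$. The weights of $W$ are the $\epsilon_0+\epsilon_i$ with $i\geq1$, and the highest weight $\epsilon_0+\epsilon_1$ is long.

\subsubsection*{Rows 6--8}
For $\fr{g}^\sigma=\fr{so}(2,M)\oplus\fr{so}(N-M)$ we have $\mu_1=\epsilon_0$, $|\beta|^2=2|\epsilon_0|^2$ and $W=\bb{C}_{\epsilon_0}\otimes\bb{C}^{N-M}$. Let $\delta$ be the first coordinate of $\fr{so}(N-M)$. If $N-M\geq3$, then $W$ has the long highest weight $\epsilon_0+\delta$. If $N-M=2$, it has the two long highest weights $\epsilon_0\pm\delta$, and we take $\chi=\delta$. If $N-M=1$, its only weight $\epsilon_0$ is short.

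\subsubsection*{Rows 9, 12}
The coordinates are $(\epsilon_1,\dots,\epsilon_m,-\epsilon_n,\dots,-\epsilon_{m+1})$, all equal to $\frac12$ at $h$. In row 9, $W=\Lambda^2\bb{C}^m\oplus\Lambda^2\bb{C}^{n-m}$ has highest weights $\epsilon_1+\epsilon_2$ and $\epsilon_{m+1}+\epsilon_{m+2}$. In row 12, $W=S^2\bb{C}^m\oplus S^2\bb{C}^{n-m}$ has highest weights $2\epsilon_1$ and $2\epsilon_{m+1}$. All four are long.

\subsubsection*{Rows 10, 11, 13}
The coordinates are $(\epsilon_1,\dots,\epsilon_m)$ and $(\epsilon_{m+1},\dots,\epsilon_n)$, with $m=n-1$ and $\chi=\epsilon_n$ in row 11. The module $W=\bb{C}^m\otimes\bb{C}^{n-m}$ has highest weight $\epsilon_1+\epsilon_{m+1}$. It is long for $\fr{so}^*(2n)$ and short for $\fr{sp}(n,\bb{R})$.

\subsection{The exceptional pairs}\label{subsec:exceptional}
We normalize $\sigma$, the simple roots of $\fr{g}^\sigma$ and $h$ as in the statements of \cite[Section 3]{MO}. Thus $\sigma$ is trivial on $\fr{t}$ and acts on the root space of $\alpha=a_1\cdots a_r$ by $(-1)^{d(\alpha)}$, with $d$ as in Table~\ref{table:roots}. In that table a semicolon separates the simple roots of the two factors.

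\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
$\begin{array}{rllllcc}
\hline
&d(\alpha)&\text{simple roots of }\fr{g}^\sigma\text{, in order}&\alpha(h)&\eta_i&\dim W_i&\dim V^\sigma\\ \hline
14&a_1&\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_2&a_1&122321=\omega_2&8&8\\
15&a_3&\alpha_2,\alpha_4,\alpha_5,\alpha_6,112210;\ \alpha_1&&111221=\omega_1-\omega_3+\omega_5&4\cdot2&8\\
16&a_2+a_6&\alpha_5,\alpha_4,\alpha_3,\alpha_1,010111&a_2-a_6&122321=\omega_2&1&10\\
&&&&101111=\omega_1-\omega_2+\omega_6&5&\\
17&a_2&\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6;\ 122321&&112321=\omega_4-\omega_2&10&6\\ \hline
18&a_1+a_7&\alpha_6,\alpha_3,\alpha_5,\alpha_4,\alpha_2,1011111&a_1-a_7&2234321=\omega_1&1&16\\
&&&&0112221=\omega_6-\omega_1&10&\\
19&a_1&\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_2;\ 2234321&&1234321=\omega_3-\omega_1&16&11\\
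20&a_2&\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6,\alpha_7,1223210&&1123321=\omega_5-\omega_2&15&12\\
21&a_2+a_7&\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1,0101111;\ 1223210&&2234321=\omega_1&6\cdot2&15\\ \hline
\end{array}$
\smallskip
\caption{Root data for the exceptional pairs}\label{table:roots}
\end{table}

The weight $\sum b_j\omega_j$ takes the value $\sum a_jb_j$ on the coroot of $a_1\cdots a_r$. Evaluating $c\zeta$ and the listed $\eta_i$ on the simple coroots of $\fr{g}^\sigma$ and on $h$ gives the entries of Table~\ref{table:exceptional}.

It remains to see that these $\eta_i$ are exactly the highest weights of $W$. Each is a root with $a_r=1$ and $d$ odd, hence a weight of $W$. All roots have the same length, so $\eta_i$ is long. For every simple root $\gamma$ of $\fr{g}^\sigma$ we have just found $(\eta_i,\gamma)\geq0$, so $\eta_i+\gamma$ is not a root. The simple roots of $\fr{k}^\sigma$ are those $\gamma$ with $a_r=0$. Hence $\eta_i$ is the highest weight of a submodule $W_i$. On each simple factor of $\fr{k}^\sigma$ this is a trivial, vector, half-spin or exterior power representation, which gives the stated dimension. In every row $\dim V^\sigma+\sum_i\dim W_i=\dim V$, so $W$ has no other summand. The proof of Theorem~\ref{thm:main} is complete. \qed

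\section{Branching laws for non-holomorphic symmetric pairs}\label{sec:nonhol}

Suppose now that $\sigma z=-z$. Since $X$ is unitarizable, $X|_{\fr{g}^\sigma}$ is discretely decomposable precisely when it is a direct sum of irreducible modules \cite[Lemma 1.3]{Kob98}. According to Kobayashi--Oshima \cite[Section 5]{KO}, this happens exactly for
\[
(\fr{su}(2m,2n),\fr{sp}(m,n)),\quad(\fr{so}(2,N),\fr{so}(1,N)),\quad
(\fr{sp}(2n,\bb{R}),\fr{sp}(n,\bb{C})),\quad(\fr{e}_{6(-14)},\fr{f}_{4(-20)}).
\]
The proof below does not use this list. It uses Harish-Chandra's admissibility theorem: an irreducible $(\fr{g}',K')$-module of a real reductive group contains each $K'$-type with finite multiplicity \cite[Section 3.4]{Wal88}.

\begin{thm}
If $(\fr{g},\fr{g}^\sigma)$ is non-holomorphic and $X|_{\fr{g}^\sigma}$ is discretely decomposable, then $X|_{\fr{g}^\sigma}$ is irreducible.
\end{thm}

\begin{proof}
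The involution $\sigma$ exchanges $\fr{p}_+$ and $\fr{p}_-$, so $\fr{g}_{\bb{C}}=\fr{g}^\sigma_{\bb{C}}+(\fr{k}_{\bb{C}}+\fr{p}_-)$. By the Poincar\'e--Birkhoff--Witt theorem, $v_0$ generates $X$ over $\fr{g}^\sigma$. Hence $X$ has only finitely many irreducible summands, and $v_0$ has a non-zero component in each. By admissibility, the space $X^{\fr{k}^\sigma}$ of invariants is finite-dimensional. Since $\fr{k}^\sigma$ is orthogonal to $z$, it lies in $[\fr{k},\fr{k}]$ and annihilates $v_0$, and therefore each component of $v_0$. So it suffices to prove that $X^{\fr{k}^\sigma}=\bb{C}v_0$.

Otherwise there is a non-zero invariant $v\in X_k$ with $k\geq1$. With $m_k$ as in \eqref{eq:mult}, the tensor $u:=m_k^*v$ is a non-zero $\fr{k}^\sigma$-invariant in $V^{(k)}$. This irreducible module is spanned by the tensors $y^{\otimes k}$, where $y$ runs over the $\Ad(K)$-orbit of a highest weight vector of $V$. Choose such a $y$ with $\langle u,y^{\otimes k}\rangle\neq0$. Then $\langle u^{\otimes j},y^{\otimes jk}\rangle\neq0$ for all $j\geq1$, so $u^{\otimes j}\notin(V^{(jk)})^\perp=\ker m_{jk}$. Thus $m_{jk}(u^{\otimes j})$ is a non-zero invariant in $X_{jk}$ for every $j$, contradicting $\dim X^{\fr{k}^\sigma}<\infty$.
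\end{proof}

\end{document}
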